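\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\SE}{\mathcal{E}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
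\numberwithin{equation}{section}

\begin{document}

\title[Torelli theorem for moduli stacks in any dimension]{Torelli theorem for moduli stacks of bundles on varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an integral projective variety, of any dimension and over any field, is determined by its moduli stack of vector bundles of fixed determinant and any fixed rank $r\ge 3$, polarized by the determinant line bundle. There is a similar result for principal bundles. No polarization is needed for normal varieties of dimension less than $r$, nor for curves, where rank $2$, every genus and all reduced singularities are allowed. If bundles of small rank on large projective spaces split, as Hartshorne conjectured in rank $2$, then neither the polarization nor the bound $r\ge 3$ can be omitted in general.
\end{abstract}

\maketitle

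\section{Introduction}

Let $X$ be a projective variety and $\xi$ a line bundle on it. Denote by $\SM(X,r,\xi)$ the moduli stack of vector bundles $E$ of rank $r$ on $X$ endowed with an isomorphism $\det E\cong\xi$. The Torelli problem for this stack asks whether it determines $X$.

For moduli spaces of semistable bundles on smooth complex curves, Torelli theorems go back to Mumford and Newstead \cite{MN}, Tyurin \cite{Ty}, Narasimhan and Ramanan \cite{NR}, and Kouvidakis and Pantev \cite{KP}. The stack was considered by Alfaya, Biswas, G\'omez and Mukhopadhyay \cite{ABGM}. They proved that for smooth complex curves of genus at least $2$ and $r\ge2$ it determines the curve and the rank, and that in genus at least $4$ it also determines $\pm\deg\xi$ modulo $r$. Alfaya, Biswas and G\'omez \cite{ABG} then described all isomorphisms between these stacks in genus at least $4$. Ghosh, Gong and Lieblich have obtained Torelli theorems for tame Deligne--Mumford curves \cite{GGL1} and for twisted bundles \cite{GGL2}. All of these results concern curves.

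Here we treat varieties of any dimension, with a rank that need not grow with the dimension. A \emph{variety} over a field $k$ will be a geometrically connected and geometrically reduced projective $k$-scheme of positive dimension. The terms ``integral'', ``normal'' and ``Picard number'' refer to its base change to $\overline k$. We often omit the tensor sign between line bundles.

The classical Torelli theorem requires the theta polarization of the Jacobian, and our stack has an analogous polarization. Let $X$ be integral of dimension $n$, let $H$ be ample, and put $\deg_HE=c_1(\det E)\cdot H^{n-1}$. If $\SE$ is the universal bundle and $p$ is the projection to the stack, the \emph{determinant line bundle} is
$$\SL_H=\det Rp_*\big(\SE\otimes(1-[H^{-1}])^{n-1}\big)^{-1}.$$
A map $B\GG_m\to\SM(X,r,\xi)$ is a graded bundle $\bigoplus_wE_w$ with $\sum w\rk E_w=0$. By Riemann--Roch, the weight of $\SL_H$ on it is
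\begin{equation}\label{eq:weight}
-\sum_w w\deg_HE_w .
\end{equation}
Given two polarized varieties $(X,H)$ and $(X',H')$, we say that an isomorphism $\Psi$ between their moduli stacks is \emph{polarized} if there is a constant $c>0$ such that, over $\overline k$, the weights of $\Psi^*\SL_{H'}$ are $c$ times those of $\SL_H$. This holds, for instance, if $\Psi^*\SL_{H'}$ and $\SL_H$ have isomorphic positive powers. For smooth complex curves of genus at least $2$ it is automatic \cite[\S3]{ABGM}.

\begin{theorem}\label{thm:A}
Let $(X,H)$ and $(X',H')$ be polarized integral varieties of arbitrary dimensions over a field, and let $r\ge3$. There is a polarized isomorphism $\SM(X,r,\xi)\cong\SM(X',r',\xi')$ if and only if $r=r'$ and there are an isomorphism $f:X'\to X$ and a line bundle $L$ on $X'$ such that
\begin{equation}\label{eq:det}
\xi'\cong f^*\xi^{\pm1}\otimes L^r
\end{equation}
and $f^*H$ is numerically proportional to $H'$.
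\end{theorem}

In many cases the polarization can be forgotten.

\begin{theorem}\label{thm:B}
Let $X$ and $X'$ be varieties over a field. Assume one of the following:
\begin{enumerate}
\item $r>\dim X$ and, in the case $r=\dim X+1\ge3$, both varieties are normal;
\item $r\ge3$, both varieties are integral, and $X$ has Picard number one.
\end{enumerate}
Then $\SM(X,r,\xi)\cong\SM(X',r',\xi')$ if and only if $r=r'$ and there are an isomorphism $f:X'\to X$ and a line bundle $L$ satisfying \eqref{eq:det}.
\end{theorem}

The case $\dim X=1$ of (1) contains the main theorem of \cite{ABGM}. It extends that theorem, together with the recovery of the determinant, to every genus, every field, and singular or reducible curves. We also show that for $r\ge3$ the unpolarized stack distinguishes Mori dream spaces up to isomorphism in codimension one, and complex Fano manifolds up to isomorphism (Proposition \ref{prop:mds}). Theorem \ref{thm:G} is a version of Theorem \ref{thm:A} for principal bundles, which also recovers the structure group.

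One would like a Torelli theorem for all $r\ge2$ and all dimensions. Such a theorem would disprove Hartshorne's conjecture that bundles of rank $2$ on $\PP^7$ split \cite{Ha74}. Indeed, we show in Proposition \ref{prop:sharp} that this conjecture makes Theorem \ref{thm:A} false for $r=2$. We also show that if all bundles of rank $r$ on some $\PP^m$, $m\geq 3$, split, then the polarization cannot be omitted in rank $r$. These two statements are conditional. We do not settle the case $r=2\le\dim X$, nor whether for $3\le r\le\dim X$ the unpolarized stack always determines a normal variety in codimension one.

The proofs use very unstable bundles instead of the semistable locus. In Section \ref{sec:aut} we read a multiplication map $H^0(A)\otimes H^0(B)\to H^0(AB)$ off the automorphism group of a sum of at least three line bundles. As in Mumford's work on quadratic equations \cite{Mu}, such a map contains the equations of $X$. It gives a rational map $X'\dashrightarrow X$, which we control with the Khovanskii--Teissier inequalities.

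In Section \ref{sec:sub} we use the description of filtrations as maps from $[\mathbb A^1/\GG_m]$, as in the work of Halpern-Leistner and Heinloth \cite{HL,He}. In \cite{ABGM} it serves to find the semistable locus. Here it recovers the space of nowhere vanishing sections of a bundle, and $X$ parametrizes the largest linear spaces in the complement. This is in the spirit of the reconstruction of a curve from the Hitchin discriminant \cite{BGM}. It works for curves and for $r\ge\dim X+2$.

For $r=\dim X+1$ that complement is a resultant hypersurface. Section \ref{sec:border} handles this case by combining the two methods with a computation of torsion in an equivariant Picard group. The results are assembled in Section \ref{sec:proof}, and the conditional counterexamples are in Section \ref{sec:sharp}.

\section{A Torelli theorem using automorphism groups}\label{sec:aut}

In Sections \ref{sec:aut}--\ref{sec:border} the field $k$ is algebraically closed. Let $r\ge2$, and let
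$$\Psi:\SM=\SM(X,r,\xi)\too\SM'=\SM(X',r',\xi')$$
be an isomorphism. We write $E'=\Psi(E)$, and $\Aut(E)$ for the group scheme of automorphisms of determinant one. Thus $\Psi$ identifies $\Aut(E)$ with $\Aut(E')$. The space $\PP(V)$ parametrizes lines in $V$.

Call $E=L_1\oplus\dots\oplus L_r\in\SM(k)$ \emph{ordered} if the $L_i$ are line bundles and $W_{ij}:=H^0(L_iL_j^{-1})\ne0$ for $i<j$. Let $T\subset\Aut(E)$ be the diagonal torus, and $\epsilon_i$ its character on $L_i$.

\begin{lemma}\label{lem:split}
We have $r=r'$. Let $E$ be ordered. After composing $\Psi$ with dualization if necessary, $E'=L_1'\oplus\dots\oplus L_r'$ is ordered and $T$ acts on $L_i'$ through $\epsilon_i$. On Lie algebras, $\Psi$ induces isomorphisms
$$W_{ij}\too W'_{ij}:=H^0(L_i'L_j'^{-1}),\qquad\phi\longmapsto\phi',$$
with $(\phi\psi)'=\phi'\psi'$ for $\phi\in W_{ij}$, $\psi\in W_{jl}$ and $i<j<l$. If $\Psi$ is polarized with constant $c$, then
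\begin{equation}\label{eq:deg}
\deg_{H'}(L_i'L_j'^{-1})=c\deg_H(L_iL_j^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
A torus in the automorphism group of a point of $\SM$ splits that bundle into weight subbundles. Its $r$ weights, counted with multiplicity, generate the character group and have sum zero. So the largest dimension of such a torus is $r-1$, and $r=r'$.

Let $\epsilon_1',\dots,\epsilon_r'$ be the weights of $T$ on $E'$. Then $\epsilon_i\mapsto\epsilon_i'$ is an automorphism of the character group. For $i<j$ the character $\epsilon_i-\epsilon_j$ occurs in the Lie algebra of $\Aut(E)$, hence in that of $\Aut(E')$, so it is a difference of two of the $\epsilon'_l$. Therefore our automorphism preserves the root system $A_{r-1}$, and it is a permutation up to sign. Dualization changes the sign. This gives the decomposition of $E'$.

The spaces $W_{ij}$ and $W_{ij}'$ are the weight spaces of $\epsilon_i-\epsilon_j$ in the two Lie algebras, and $[\phi,\psi]=\phi\psi$. Finally, dualization preserves \eqref{eq:weight}, and \eqref{eq:deg} follows by giving $L_i$ weight $1$, $L_j$ weight $-1$, and the other summands weight $0$.
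\end{proof}

Given a very ample line bundle $A$ on $X$ and an integer $t\gg0$, define the \emph{test bundle} $E(A,t)=\bigoplus L_i$ by
$$L_i=A^{2-i-t}\quad(2\le i\le r),\qquad L_1=\xi\,(L_2\cdots L_r)^{-1}.$$
All $L_iL_j^{-1}$ with $i<j$ are very ample. For $2\le i<r$ we have $L_iL_{i+1}^{-1}=A$, and each $L_1L_i^{-1}$, $i\geq 2$, has the form $\xi A^e$ with $e\to\infty$ as $t\to\infty$. Our goal in each case is a bundle with the following property.

\begin{definition}
An ordered bundle $E$, with $E'$ as in Lemma \ref{lem:split}, is \emph{reconstructing} if $L_1L_2^{-1}$ is very ample and there are isomorphisms $f:X'\to X$ and $f^*(L_1L_i^{-1})\cong L_1'L_i'^{-1}$, for $2\le i\le r$, such that $\phi'=f^*\phi$ for all $\phi\in W_{12}$.
\end{definition}

For the rest of this section $X$ and $X'$ are integral. A \emph{match} between pairs of line bundles $(A,B)$ on $X$ and $(A',B')$ on $X'$ consists of linear isomorphisms
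$$H^0(A)\to H^0(A'),\quad H^0(B)\to H^0(B'),\quad H^0(AB)\to H^0(A'B'),$$
all written $s\mapsto s'$, which are compatible with multiplication.

\begin{lemma}\label{lem:match}
Fix line bundles $A$ and $B_0$ on $X$, with $A$ very ample, and a number $\delta$. For all $e\gg0$ the following holds, where $B=B_0A^e$. For every match of $(A,B)$ with a pair $(A',B')$ there are a rational map $f:X'\dashrightarrow X$ and isomorphisms $f^*A\cong A'$, $f^*B\cong B'$ at the generic point, under which the three maps $s\mapsto s'$ equal $f^*$. If the closure of the image of $f$ has $A$-degree at most $\delta$, then $f$ is dominant.
\end{lemma}

\begin{proof}
Multiplying $B_0$ by a power of $A$, we may assume that it is globally generated and that $H^0(B_0)\otimes\Sym^eH^0(A)\to H^0(B_0A^e)$ is onto for all $e\geq 0$. Let $\SK$ be the kernel of $H^0(B_0)\otimes\SO_X\to B_0$. Take $e\ge\delta$ so large that $\SK\otimes A^e$ is globally generated, $\Sym^eH^0(A)\to H^0(A^e)$ is onto, and $X\subset\PP(H^0(A)^\vee)$ is cut out by forms of degree $e$.

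Trivialize $A'$ and $B'$ at the generic point, so that their sections become elements of $K=k(X')$. For $b\in H^0(B_0A^{e-1})$ and $y,z\in H^0(A)$ we have
$$(by)'z'=(byz)'=(bz)'y'.$$
Fix $z\ne0$ and put $\gamma(b)=(bz^e)'/(z')^e$ for $b\in H^0(B_0)$. This is nonzero for $b\ne0$. Let $y_0,\dots,y_N$ be a basis of $H^0(A)$. Applying the last identity $e$ times gives
$$\big(b\,P(y_0,\dots,y_N)\big)'=\gamma(b)\,P(y_0',\dots,y_N')$$
for every form $P$ of degree $e$. Hence $(y_0':\dots:y_N')$ is a point $x\in X(K)$, that is, a rational map $f$. The same formula, applied to sections of $\SK\otimes A^e$, shows that the $K$-linear extension of $\gamma$ kills the fiber of $\SK$ at $x$. So $\gamma$ is evaluation at $x$ for some trivialization of $f^*B_0$. This proves the first assertion for $A$ and $B$, and it follows for $AB$ by multiplication.

A subvariety $Y$ of degree at most $e$ is cut out set-theoretically by forms of degree $e$, as one sees by taking cones over it. If the closure $Y$ of the image were such a proper subvariety of $X$, some nonzero $s\in H^0(B)$ would vanish on $Y$. Then $s'=0$, which is impossible.
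\end{proof}

The map $f$ is given by the complete linear system of $A'$. Note that it may depend on $e$.

\begin{proposition}\label{prop:KT}
Let $H$ and $H'$ be very ample, let $c>0$, and let $B_0$ be a line bundle on $X$. Suppose that for arbitrarily large $e$ the pair $(H,B_0H^e)$ has a match with a pair $(A',B')$ such that $\deg_{H'}A'=c\deg_HH$. Suppose that the same holds with $X$ and $X'$ interchanged, for the constant $c^{-1}$ and some line bundle $B_0'$. Then, for those $e$ which are large enough, the resulting map $f$ is an isomorphism, $f^*H$ is numerically proportional to $H'$, and $\deg_{H'}f^*M=c\deg_HM$ for all $M\in\Pic(X)$.
\end{proposition}

\begin{proof}
Put $n=\dim X$, $n'=\dim X'$, $v=\deg_HH$ and $v'=\deg_{H'}H'$. Let $\Gamma$ be the normalized graph of $f$, with projections $\pi:\Gamma\to X'$ and $\widetilde f:\Gamma\to X$. The classes $a=\widetilde f^*H$ and $h=\pi^*H'$ are nef, and $a+h$ is ample. The rational map $\widetilde f^*H\dashrightarrow\pi^*A'$ takes generating sections to regular sections. So $\pi^*A'=a+Z$ for an effective Cartier divisor $Z$. The numbers $s_i=a^i\cdot h^{n'-i}$ therefore satisfy
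$$s_0=v',\qquad s_1=cv-Z\cdot h^{n'-1}\le cv.$$
The Khovanskii--Teissier inequalities, valid in every characteristic \cite[\S1.6]{La}, say that $s_i^2\ge s_{i-1}s_{i+1}$ and $s_1^d\ge s_0^{d-1}s_d$. If the image of $f$ has dimension $d$, then its degree is at most $s_d\le(cv)^d$. This is bounded independently of $e$, so $f$ is dominant for large $e$ by Lemma \ref{lem:match}. Thus $n'\ge n$, and $n'=n$ by symmetry.

Now $s_n=v\deg f$, so
$$(cv)^n\ \ge\ s_1^n\ \ge\ s_0^{n-1}s_n\ =\ v'^{\,n-1}v\deg f .$$
In particular $c^nv^{n-1}\ge v'^{\,n-1}$. Symmetry gives the opposite inequality, so equality holds throughout. Hence $\deg f=1$, $Z\cdot h^{n-1}=0$, and the log-concave sequence $s_i$ is geometric: $s_i=\kappa^is_0$ with $\kappa=s_1/s_0=(v/v')^{1/n}$.

We claim that $D=a-\kappa h$ is numerically trivial. This is clear for $n=1$. For $n\geq 2$ we have $D\cdot a^ih^{n-1-i}=0$ for all $i$, so
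$$D\cdot(a+h)^{n-1}=D^2\cdot(a+h)^{n-2}=0,$$
and the claim is the Hodge index theorem \cite[Theorem 9.6.3]{Kl}. Consequently $a$ and $h$ are ample and $Z=0$. So $A'$ is globally generated, and $f$ is a finite birational morphism with $f^*H=A'\equiv\kappa H'$.

Let $P$ and $P'$ be the Hilbert polynomials of $X$ and $X'$. Euler characteristics are numerical invariants \cite[Theorem 9.6.3]{Kl}, so the Hilbert polynomial of $f_*\SO_{X'}/\SO_X$ is $P'(\kappa m)-P(m)$. It is nonnegative for $m\gg0$, and by symmetry it is also nonpositive. Hence it vanishes and $f$ is an isomorphism. Finally $\deg_{H'}f^*M=\kappa^{1-n}\deg_HM$, and the case $M=H$ gives $\kappa^{1-n}=c$.
\end{proof}

Let $r\ge3$ and $E=E(A,t)$. For $2\le i<r$, Lemma \ref{lem:split} gives a match of $(L_iL_{i+1}^{-1},L_1L_i^{-1})$ with the corresponding pair on $X'$, and so for $t\gg0$ a rational map. The maps for $i$ and $i+1$ agree, since both are determined by $W_{1,i+1}\to W'_{1,i+1}$. We obtain one map $f:X'\dashrightarrow X$, and isomorphisms $f^*L_i\cong L_i'$ at the generic point, such that
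\begin{equation}\label{eq:row}
\phi'=f^*\phi\qquad\text{for all }\phi\in W_{1i},\quad 2\le i\le r.
\end{equation}

\begin{theorem}\label{thm:aut}
Let $r\ge3$.
\begin{enumerate}
\item If $\Psi$ is polarized for very ample $H$ and $H'$, then $E(H,t)$ is reconstructing for $t\gg0$, and $f^*H$ is numerically proportional to $H'$.
\item If $X'$ has Picard number one and $h^0(A)$ is large enough, then $E(A,t)$ is reconstructing for $t\gg0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq:deg}, the test bundles on $X$ and $X'$ give the hypotheses of Proposition \ref{prop:KT}. So $f$ is an isomorphism. By \eqref{eq:row} and global generation, the rational map $f^*(L_1L_i^{-1})\dashrightarrow L_1'L_i'^{-1}$ is regular. Both sides have the same degree, so it is an isomorphism.

(2) Fix an ample $H'$. Numerically trivial line bundles form a bounded family \cite[\S9.6]{Kl}, so every line bundle on $X'$ is the product of a power of $H'$ and a member of a fixed bounded family. Hence there is $N_0$ such that line bundles with $h^0\ge N_0$ are very ample, and the line bundles with a given positive $h^0$ have bounded degree. If $h^0(A)\ge N_0$, then $f$ is a closed immersion whose image has degree bounded independently of $t$. It is an isomorphism by Lemma \ref{lem:match}. The regular map $f^*(L_1L_i^{-1})\to L_1'L_i'^{-1}$ is onto on sections and its target is very ample, so it is an isomorphism.
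\end{proof}

\begin{proposition}\label{prop:mds}
Let $r\ge3$, and let $X$ and $X'$ be normal with finitely generated class groups and Cox rings. If $\SM\cong\SM'$, then $X$ and $X'$ are isomorphic in codimension one. In particular, complex Fano manifolds with $\SM\cong\SM'$ are isomorphic.
\end{proposition}

\begin{proof}
Let the Cox ring of $X'$ be generated by the canonical sections of distinct prime divisors $D_j$. A class is effective without fixed component if and only if, for every $j$, it lies in the monoid generated by the $[D_l]$ with $l\ne j$. By Gordan's lemma these classes form a finitely generated monoid. Each nonzero one has $h^0\ge2$, so adding it to another increases $h^0$. Hence only finitely many of them have a given $h^0$.

Tensoring all bundles by a line bundle, we may assume that $\xi=A$ is very ample. Consider the maps given by $E(A,t)$. For infinitely many $t$ the moving part of $|A'|$ is a fixed system $|D|$. By Lemma \ref{lem:match}, it defines a dominant map $f:X'\dashrightarrow X$, and $\dim X=\dim X'$ by symmetry. Here $B=A^e$ and $B'-eD$ is effective. So $h^0(X',eD)\le h^0(X,A^e)$ for infinitely many $e$.

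Let $\Gamma$, $\pi$ and $\widetilde f$ be as before, and let $W\ge0$ be a $\pi$-exceptional Weil divisor. Then $H^0(\Gamma,\widetilde f^*A^e(W))\subset H^0(X',eD)$, and therefore $\widetilde f_*\SO_\Gamma(W)=\SO_X$. Taking $W=0$ shows that $f$ is birational. Taking $W$ prime shows that $f^{-1}$ contracts no divisor. So $f_*:\Cl(X')\to\Cl(X)$ is defined and onto, and by symmetry the two groups have the same rank. A divisor contracted by $f$ would give a non-torsion element of the kernel, so there is none.

Complex Fano manifolds have finitely generated Cox rings \cite[Corollary 1.3.2]{BCHM}, and an isomorphism in codimension one identifies their anticanonical rings.
\end{proof}

The method also applies to the stack $\SM_G(X)$ of all principal $G$-bundles. There we define $\SL_H$ using the adjoint bundle in place of $\SE$.

\begin{theorem}\label{thm:G}
Let $(X,H)$ and $(X',H')$ be polarized integral varieties over an algebraically closed field, and let $G$ and $G'$ be connected semisimple groups. If $\SM_G(X)\cong\SM_{G'}(X')$, then $G\cong G'$. If the isomorphism is polarized and $G$ has a simple factor of rank at least $2$, then $X\cong X'$.
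\end{theorem}

\begin{proof}
By rigidity of homomorphisms from tori \cite[Exp.~XI]{SGA}, a faithful action of a torus on a $G'$-bundle is given by an embedding of the torus in $G'$ and a reduction of the bundle to its centralizer. So $G$ and $G'$ have the same rank.

We may assume that $H$ and $H'$ are very ample. Let $T\subset G$ be a maximal torus, and $E$ the $T$-bundle induced from $H$ by a regular dominant cocharacter $\lambda$. Its image $E'$ reduces to a maximal torus of $G'$, identified with $T$. Write $L_\gamma$ and $L'_\gamma$ for the line bundles attached to a character $\gamma$. The weight space of a root $\gamma$ in the Lie algebra of $\Aut(E)$ is $H^0(L_\gamma)$, which is nonzero for $\gamma>0$. So every root of $G$ is a root of $G'$. By symmetry the numbers of roots agree. The two root systems thus coincide inside the character lattice, and $G\cong G'$.

The torus acts on $\SL_H|_E$ through $-\sum_\gamma(\deg_HL_\gamma)\gamma$, where the sum is over the roots. On linear forms $d$ on the character lattice, the map $d\mapsto\sum_\gamma d(\gamma)\gamma$ is injective. So for a polarized isomorphism $\deg_{H'}L'_\gamma=c\deg_HL_\gamma$.

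Choose adjacent simple roots $\alpha$ and $\beta$. Since $\alpha-\beta$ is not a root, their Chevalley structure constant is $\pm1$. The Lie bracket therefore gives a match of $(L_\alpha,L_\beta)$ with $(L'_\alpha,L'_\beta)$. If $q$ is the index of the root lattice, then for every $e\geq 1$ we can choose $\lambda$ with $L_\alpha=H^q$ and $L_\beta=H^{qe}$. Now apply Proposition \ref{prop:KT} to $H^q$ and $H'^q$.
\end{proof}

\section{A Torelli theorem using line subbundles}\label{sec:sub}

In this section $X$ and $X'$ are arbitrary varieties, and $E$, $E'$ are ordered bundles related as in Lemma \ref{lem:split}.

Let $\Theta=[\Spec k[\tau]/\GG_m]$. By the Rees construction \cite{HL,He}, a map $\Theta\times S\to\SM$ is the same as a family $\SE\in\SM(S)$ with a finite decreasing filtration by subbundles $\SE^{\ge w}$ such that $\sum w\rk\gr^w\SE=0$. The corresponding family over $k[\tau]$ is $\bigoplus\tau^{-w}\SE^{\ge w}$, and its fiber at $\tau=0$ is the graded object $\gr\SE$. Therefore $\Psi$ identifies the filtrations of $\SE$ with those of $\Psi(\SE)$, compatibly with base change, automorphisms and graded objects.

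We regard a line subbundle $N\subset E$ as a filtration, with weight $r-1$ on $N$ and $-1$ on $E/N$. The scheme $\Sub(E)$ of line subbundles is then open and closed in the functor of filtrations of $E$. For a line bundle $N$ put
$$V=H^0(E\otimes N^{-1}),\qquad\Delta=\{s\in V\mid s\text{ has a zero}\},\qquad F=\PP(V)\setminus\PP(\Delta).$$
Then $F$ is the fiber of $\Sub(E)\to\Pic_X$ over $N$. We define $V'$, $\Delta'$ and $F'$ in the same way for $E'$ and a line bundle $N'$ on $X'$. Call $N$ \emph{negative} if $V$ surjects onto the sections of $E\otimes N^{-1}$ over every subscheme of length at most $r+1$. Negative line bundles exist, since the $r$-th power of a very ample line bundle separates such subschemes.

\begin{lemma}\label{lem:type}
Let $N\subset E$ be a line subbundle with quotient $Q$. If $Q$ is indecomposable, or if $r\ge\dim X+2$, then $\Psi$ takes $N\subset E$ to a point of $\Sub(E')$.
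\end{lemma}

\begin{proof}
Let $\lambda$ be the cocharacter of $\Aut(N\oplus Q)$ with weights $r-1$ and $-1$. Its centralizer is the group of all automorphisms of $Q$. If $Q$ is indecomposable, a central torus of this group consists of scalars. If $\lambda$ has $j$ distinct weights on $\Psi(N\oplus Q)$, then its centralizer has a central torus of dimension $j-1$. So $j=2$.

If $r\ge\dim X+2$, then $Q$ has a line subbundle $N_2$ with $Q\otimes N_2^{-1}$ globally generated. Degenerating $Q$ to $Q_0=N_2\oplus Q/N_2$ does not change $j$. A central torus of the automorphism group of $Q_0$ acts on $N_2$ by a character and commutes with $\Hom(N_2,Q/N_2)$. So it consists of scalars, and again $j=2$.

Let $w_1>w_2$ be the two weights, with multiplicities $r_1$ and $r_2$. They are coprime since $\lambda$ is injective, and $r_1w_1+r_2w_2=0$. Hence $0<w_1\le r_2<r$ and $0<-w_2\le r_1<r$. The scalars $\mu_r$ act on the Rees family of $N\subset E$, and hence on its image under $\Psi$. On the image they act through the standard character at $\tau=1$, by Lemma \ref{lem:split}, and so also at $\tau=0$. Since $\lambda(\zeta)=\zeta^{-1}$ on $\mu_r$, we get $w_1\equiv w_2\equiv-1\pmod r$. Thus $w_1=r-1$, $w_2=-1$ and $r_1=1$.
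\end{proof}

\begin{lemma}\label{lem:recover}
Let $r>\dim X$, let $N$ be negative, and let $u:V\to V'$ be a linear isomorphism with $u(\Delta)=\Delta'$. Then there are a surjective morphism $f:X'\to X$ and an isomorphism $f^*(E\otimes N^{-1})\cong E'\otimes N'^{-1}$ under which $u=f^*$.
\end{lemma}

\begin{proof}
Let $V(-x)\subset V$ be the space of sections vanishing at $x$. The map $x\mapsto V(-x)$ embeds $X$ in the Grassmannian of subspaces of codimension $r$.

Let $\Lambda\subset\Delta$ be a linear subspace of codimension at most $r$ in $V$. Since $V$ separates $r+1$ points, $\Lambda$ generates the bundle outside at most $r$ points. As $r>\dim X$, a general member of $\Lambda$ has no zeros outside these points. So $\Lambda\subset V(-x)$ for one of them, and then $\Lambda=V(-x)$.

Apply this to $\Lambda=u^{-1}(V'(-x'))$ for each $x'\in X'$. We find that $V'$ generates $E'\otimes N'^{-1}$, and that the resulting map from $X'$ to the Grassmannian has image in $X$. As $X'$ is reduced, this gives $f$ and the isomorphism of bundles. A general $s\in V(-x)$ vanishes only at $x$, and $u(s)$ has a zero. So $f$ is surjective.
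\end{proof}

\begin{lemma}\label{lem:linear}
Let $N$ be negative. Assume that $r\ge\dim X+2$, or that $r=2$ and $\dim X=1$. Then for some $N'$ the map $\Psi$ restricts to an isomorphism $F\to F'$ which is induced by a linear isomorphism $u:V\to V'$.
\end{lemma}

\begin{proof}
In both cases Lemma \ref{lem:type} applies to every line subbundle of $E$.

Suppose that $r\ge\dim X+2$. Then $\Delta$ has codimension at least $2$, so two general points of $F$ lie on a complete line in $F$. A map from $\PP^1$ to an algebraic group is constant. Hence $F\to\Sub(E')\to\Pic_{X'}$ is constant, say with value $N'$, and $\Psi(F)\subset F'$. Now $F'$ contains a complete curve, so $\Delta'$ also has codimension at least $2$. Since $F'$ is connected, $\Psi^{-1}(F')\subset\Sub(E)$, and the same argument gives $\Psi^{-1}(F')\subset F$. Both $F$ and $F'$ have Picard group generated by $\SO(1)$, with spaces of sections $V^\vee$ and $V'^\vee$. So the isomorphism $F\to F'$ is linear.

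Suppose now that $r=2$ and $\dim X=1$. Put $M=\xi N^{-1}$, and fix an isomorphism of graded objects $\Psi(N\oplus M)\cong N'\oplus M'$, where $N$ and $N'$ have weight $1$. For a family $\SE\in\SM(S)$, a nowhere vanishing section of $\SE\otimes N^{-1}$ is the same as a filtration of $\SE$ together with an isomorphism of its graded object with $(N\oplus M)_S$. So $\Psi$ gives a functorial bijection between the nowhere vanishing sections of $\SE\otimes N^{-1}$ and those of $\Psi(\SE)\otimes N'^{-1}$. It commutes with multiplication by units of $S$, since these act through the grading. In particular we get an isomorphism $u:V\setminus\Delta\to V'\setminus\Delta'$ which is homogeneous of degree one. It is enough to show that $u$ has no poles, for then it is linear.

A general point $s_0$ of a divisorial component of $\Delta$ has a single zero $x$, which is simple and lies in the smooth locus of $X$. Then $s_0$ saturates to a line subbundle $N_1=N(x)\subset E$. Choose $s_1\in V$ whose image $\overline s_1$ in $(E/N_1)\otimes N^{-1}$ is nonzero at $x$. The Rees family of $N_1\subset E$ is
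$$\SR=\tau^{-1}N_1[\tau]+\tau E[\tau]\ \subset\ E[\tau,\tau^{-1}].$$
The section $\tau^{-1}s_0+\tau s_1$ of $\SR\otimes N^{-1}$ restricts at $\tau=0$ to $(s_0,\overline s_1)$. So it vanishes nowhere over $S=\Spec k[\tau]_{(\tau)}$. It therefore corresponds to a section of $\Psi(\SR)\otimes N'^{-1}$ over $S$, whose generic value is $\tau^{-1}u(s_0+\tau^2s_1)$. But $\Psi(\SR)$ is the Rees family of a line subbundle of $E'$, so it lies in $\tau^{-1}E'[\tau]$. Hence $u(s_0+\tau^2s_1)$ is regular at $\tau=0$. As $s_0$ is general, $u$ has no pole along this component.
\end{proof}

\begin{theorem}\label{thm:sub}
Assume that $r\ge\dim X+2$, or that $r=2$ and $\dim X=1$. If $E'$ is a test bundle on $X'$, then $E=\Psi^{-1}(E')$ is reconstructing.
\end{theorem}

\begin{proof}
Here $E$ is ordered by Lemma \ref{lem:split} applied to $\Psi^{-1}$. Lemmas \ref{lem:linear} and \ref{lem:recover} give a surjective morphism $f:X'\to X$ and an isomorphism $E'\cong f^*E\otimes L$ for some line bundle $L$. The map $F\to F'$ is equivariant and $V'$ generates $E'\otimes N'^{-1}$. So for $g\in\Aut(E)(k)$ the automorphisms $\Psi(g)$ and $f^*g$ differ by a scalar, which is an $r$-th root of unity. This scalar is $1$ on the smooth connected subgroups $T$ and $1+W_{12}$. Hence $L_i'=f^*L_i\otimes L$, and $\phi'=f^*\phi$ on $W_{12}$.

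It follows that $W_{12}$ has no base points, and that the embedding $X'\to\PP(W_{12}'^\vee)$ factors through $f$. So $f$ is a surjective closed immersion. As $X$ is reduced, $f$ is an isomorphism.
\end{proof}

\section{Torelli for bundles of rank $\dim X+1$}\label{sec:border}

Throughout this section $X$ and $X'$ are normal and $n=\dim X=r-1\ge2$. We keep the notation of Section \ref{sec:sub}. Write $V=\bigoplus V_i$ with $V_i=H^0(L_iN^{-1})$, and $s=(s_1,\dots,s_r)$, and similarly on $X'$. The torus $\overline T=T/\mu_r$ acts on $F$ and $F'$.

\begin{lemma}\label{lem:pic}
Let $d_i$ be the intersection number $\prod_{j\ne i}c_1(L_jN^{-1})$, and $d=(d_1,\dots,d_r)$.
\begin{enumerate}
\item If $\Delta$ is an irreducible hypersurface whose equation has multidegree $\delta\in\ZZ^r$, then $\Pic[F/\overline T]=\ZZ^r/\ZZ\delta$ and $d\in\ZZ\delta$.
\item If all $L_iN^{-1}$ are very ample, then $\Delta$ is an irreducible hypersurface and $\delta=d$.
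\end{enumerate}
\end{lemma}

\begin{proof}
We have $[F/\overline T]=[(V\setminus\Delta)/\GG_m^r]$, which gives the Picard group in (1). Let $u_1,\dots,u_r$ be the standard generators of the equivariant Chow ring of $V$. The universal section on $V\times X$ is an invariant section of a bundle with equivariant top Chern class $\prod_i(c_1(L_iN^{-1})+u_i)$. This class pushes forward to $\sum d_iu_i$. It vanishes over $V\setminus\Delta$, so $d\in\ZZ\delta$.

Part (2) is the classical formula for the degrees of a resultant. The zero scheme of the universal section is a vector bundle over $X$ of total dimension $\dim V-1$, and it represents the top Chern class. A general section vanishing at a smooth point $x$ has the reduced point $x$ as its zero scheme. So this vector bundle maps birationally onto $\Delta$, and $[\Delta]=\sum d_iu_i$.
\end{proof}

Call $N$ \emph{admissible} if $L_iN^{-1}$ is very ample and $H^1(L_i^{-1}N)=0$ for all $i$. Sufficiently negative powers of an ample line bundle are admissible, by the lemma of Enriques--Severi--Zariski.

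\begin{lemma}\label{lem:affine}
Let $N$ be admissible. Then for some $N'$ the map $\Psi$ restricts to an isomorphism $F\to F'$. Moreover $\Delta'$ is an irreducible hypersurface, and it contains each subspace $\{s_i'=0\}$.
\end{lemma}

\begin{proof}
Any $n$ ample divisors on $X$ meet. By Krull--Schmidt, a subbundle $N\subset E$ is therefore not contained in a proper direct summand. Since $\Hom(E,N)=\Ext^1(E,N)=0$, an idempotent of $E/N$ lifts uniquely to an idempotent of $E$ preserving $N$. Hence $E/N$ is indecomposable, and $\Psi(F)\subset\Sub(E')$ by Lemma \ref{lem:type}.

By normality, the reduced identity components of $\Pic_X$ and $\Pic_{X'}$ are abelian varieties. Maps to them from open subsets of projective spaces are constant. As in Lemma \ref{lem:linear}, we get $F\cong F'$ for some $N'$.

By Lemma \ref{lem:pic}, $F$ is affine and has only constant units. The same then holds for $F'$, so $\Delta'$ is an irreducible hypersurface. A point of $F'$ with $s_i'=0$ would be fixed by a nontrivial subtorus of $T$. There is no such point in $F$, because there all $s_i$ are nonzero.
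\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim X'\le n$.
\end{lemma}

\begin{proof}
Let $E'$ be a test bundle on $X'$, and $N$ admissible for $E$. Then $\Pic(F')=\Pic(F)=\ZZ/(\sum d_i)\ne0$. If $\dim V_r'\le1$, then $F'$ would be open in an affine space. So $V'_r$ contains two independent sections, and we can choose $z,s_r'\in V'_r$, both nonzero, such that $s_r'$ has a zero in $U=\{z\ne0\}$. For $i<r$ put $s_i'=z\phi_i$, with $\phi_i$ general in the very ample system $W'_{ir}$.

If $\dim X'\ge r$, the zero locus of $s'$ in $U$ is nonempty of codimension $r$. Every component of the universal zero scheme in $V'\times X'$ has codimension at most $r$, so a component through such a zero dominates $V'$. Then $\Delta'=V'$, a contradiction.
\end{proof}

Assume from now on that $\dim X'=n$. Tensoring all bundles by a line bundle, we may assume that $\xi=A$ is very ample. For $E=E(A,t)$ we then have $L_i=L_rA^{l_i}$, where $l_i=r-i$ for $i\ge2$ and $l_1\to\infty$ with $t$.

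\begin{lemma}\label{lem:morphism}
For $t\gg0$ the map $f$ in \eqref{eq:row} is a surjective morphism, and the generic isomorphisms $f^*(L_1L_i^{-1})\cong L_1'L_i'^{-1}$ extend to isomorphisms on $X'$.
\end{lemma}

\begin{proof}
Choose $m\ge r$ with $H^1(A^{-j})=0$ for all $j\ge m$. Then $N=L_rA^{-m}$ is negative and admissible for all large $t$. Take $t$ so large that moreover $l_1\ge m+2r$, and let $N'$ be as in Lemma \ref{lem:affine}. Let $U\subset X'$ be a dense open set on which $f$ is regular, the isomorphisms $f^*L_i\cong L_i'$ are defined, and $V_3'$ has no base points. Put $\Sigma=X'\setminus U$.

\emph{Step 1: a linear map $V\to V'$.} Let $[s]\in F$ be general, with image $[s']\in F'$. For $2\le i<j$ choose $z\in H^0(A^{l_1-l_i-l_j-m})$ with $f^*z\ne0$. The endomorphism
$$\phi=(zs_j,-zs_i)\in W_{1i}\oplus W_{1j}$$
kills $s$. By equivariance, $\phi'$ preserves the line subbundle $[s']$. Being nilpotent, it kills $s'$. By \eqref{eq:row} this says that $f^*(s_j)s_i'=f^*(s_i)s_j'$. So there is a nonzero rational section $\theta$ of $f^*N\otimes N'^{-1}$, depending on $s$, with
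$$s_i'=\theta f^*s_i\qquad(2\le i\le r).$$
Both $s$ and $s'$ are general. Hence on $U$ the divisors of $f^*s_2$ and $f^*s_3$ have no common component, and neither do those of $s_2'$ and $s_3'$. So $\theta$ has no zeros or poles on $U$.

Let $D\subset\Sigma$ be a prime divisor. The map $f$ is defined at its generic point, and there $f^*s_i$ generates $f^*(L_iN^{-1})$, as $s$ is general. So $\theta f^*V_i$ consists of sections regular along $D$, for $i\ge2$. The same holds for $i=1$, because for general $\psi\in W_{12}$ the section $f^*(\psi s_2)$ is a generator and $\theta f^*(\psi s_2)=\psi's_2'$. By normality we obtain a linear map $u=\theta f^*:V\to V'$.

\emph{Step 2: $f$ is dominant.} Otherwise its image has dimension less than $n$, and the $n$ general sections $s_2,\dots,s_r$ have no common zero on it. By Step 1, general $s_2',\dots,s_r'$ then have no common zero on $U$. The irreducible variety $\Delta'$ contains $\{s_1'=0\}$, so it surjects onto $V_2'\oplus\dots\oplus V_r'$. Hence a general member of $\Delta'$ has a zero in $\Sigma$.

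Stratify $\Sigma$ so that on each stratum every $V_i'$ either vanishes identically or has no base point. For some stratum $C$, the sections with a zero in $C$ are dense in $\Delta'$. If no $V_i'$ vanishes on $C$, these sections have codimension at least $r-\dim C\ge2$, which is impossible. If $V_i'$ vanishes on $C$, then $\Delta'$ is stable under translation by $V_i'$. Since it contains $\{s_i'=0\}$, it equals $V'$, which is also impossible.

\emph{Step 3.} Now $u$ is injective, and so bijective since $\dim F=\dim F'$. A general member of $\Delta$ vanishes at a point of $f(U)$, so $u(\Delta)\subset\Delta'$. Both are irreducible hypersurfaces, hence they are equal. Lemma \ref{lem:recover} gives a surjective morphism and an isomorphism of bundles inducing $u$. On $U$ they must agree with $f$ and with the isomorphisms $f^*L_i\cong L_i'$ multiplied by $\theta$. The lemma follows.
\end{proof}

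\begin{theorem}\label{thm:border}
Let $X$ and $X'$ be normal of dimension $n=r-1\ge2$, and let $\xi=A$ be very ample. Then $E(A,t)$ is reconstructing for $t\gg0$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:morphism}, applied to $\Psi^{-1}$, also gives a surjective morphism $X\to X'$. A surjective endomorphism of an integral projective variety is finite, because pullback is injective, and hence bijective, on rational numerical divisor classes. So $f$ is finite and $A'=f^*A$ is ample. As $X$ is normal, it remains to prove that $\deg f=1$. Write $v=c_1(A)^n$, so that $c_1(A')^n=v\deg f$.

Put $q_i=\prod_{j\ne i}(l_j-l_i)$, and let $q>0$ be the least common multiple of the $q_i$. For each prime power $p^a$ exactly dividing $q$, choose an index $i(p)$ with $p^a\mid q_{i(p)}$. Take $\nu\gg0$ with $\nu\equiv-l_{i(p)}\pmod{p^a}$ for all these $p$. Then
\begin{equation}\label{eq:divides}
q\ \text{ divides }\ \prod_{j\ne i}(l_j+\nu)\qquad\text{for every }i.
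\end{equation}
Indeed, modulo $p^a$ the product has a zero factor if $i\ne i(p)$, and it equals $q_i$ if $i=i(p)$.

The line bundle $N'=L_r'A'^{-\nu}$ is admissible for $E'$. Lemma \ref{lem:affine}, applied to $\Psi^{-1}$, gives a line bundle $N$ on $X$ for which $\Delta$ is an irreducible hypersurface and $[F/\overline T]\cong[F'/\overline T]$. Let $g$ be the order of the torsion subgroup of the Picard group of this stack. By Lemma \ref{lem:pic} on $X'$,
$$g=\gcd_i\Big(v\deg f\prod_{j\ne i}(l_j+\nu)\Big),$$
which is a multiple of $qv\deg f$ by \eqref{eq:divides}. By Lemma \ref{lem:pic}(1) on $X$, the number $g$ divides each
$$d_i=\prod_{j\ne i}(l_j\alpha+\beta),\qquad\alpha=c_1(A),\quad\beta=c_1(L_rN^{-1}).$$
We do not know $\beta$, but Lagrange interpolation at the $n+1$ values $\beta=-l_i\alpha$ gives the polynomial identity
$$\sum_{i=1}^r\frac1{q_i}\prod_{j\ne i}(l_j\alpha+\beta)=\alpha^n .$$
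So $g$ divides $\sum_i(q/q_i)d_i=qv$. Therefore $\deg f=1$.
\end{proof}

\section{Proof of the Torelli theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Now $k$ is any field. Given $f$ and $L$ as in \eqref{eq:det}, one of the functors $E\mapsto f^*E\otimes L$ and $E\mapsto f^*E^\vee\otimes L$ is an isomorphism of stacks. By \eqref{eq:weight}, it is polarized when $f^*H$ is numerically proportional to $H'$.

Conversely, let $\Psi$ be an isomorphism. Then $r=r'$ by Lemma \ref{lem:split}. The conclusion is unchanged if we interchange $X$ and $X'$, dualize, or tensor by a line bundle. Up to these operations, we claim that some ordered bundle $E$ defined over $k$ is reconstructing over $\overline k$.

For Theorem \ref{thm:A}, replace $H$ and $H'$ by very ample powers, which only changes $c$, and use Theorem \ref{thm:aut}(1). For Theorem \ref{thm:B}(2), use Theorem \ref{thm:aut}(2). For Theorem \ref{thm:B}(1), use Theorem \ref{thm:sub} if $r=2$ or if one of the varieties has dimension at most $r-2$. In the remaining case both are normal, they have dimension $r-1$ by Lemma \ref{lem:dim}, and Theorem \ref{thm:border} applies. All the test bundles can be built from line bundles defined over $k$, so the claim holds.

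The torus $T$ is split over $k$. So the line bundles $L_i$ and $L_i'$, and the isomorphism $W_{12}\to W'_{12}$, are defined over $k$. The induced isomorphism $\PP(W_{12}'^\vee)\to\PP(W_{12}^\vee)$ carries $X'$ onto $X$ over $\overline k$, and hence over $k$. Thus $f$ is defined over $k$. Put $L=L_1'\otimes f^*L_1^{-1}$. The line bundles $L_i'$ and $f^*L_i\otimes L$ are isomorphic over $\overline k$, hence over $k$. Taking their product gives $\xi'\cong f^*\xi\otimes L^r$.
\end{proof}

\section{The hypotheses and Hartshorne's conjecture}\label{sec:sharp}

Let $k=\CC$. A bundle on a subscheme of projective space \emph{splits} if it is a sum of line bundles $\SO(j)$. For $r=2$ and $m=7$, the hypothesis of the next result is Hartshorne's conjecture \cite{Ha74}.

\begin{proposition}\label{prop:sharp}
Suppose that every vector bundle of rank $r$ on $\PP^m$ splits, for some $m\ge3$.
\begin{enumerate}
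\item There are non-isomorphic smooth projective toric varieties $X$ and $X'$ of dimension $2m+2$ with $\SM(X,r,\SO_X)\cong\SM(X',r,\SO_{X'})$.
\item If $r=2$, there are non-isomorphic smooth cubic hypersurfaces $X$ and $X'$ and a polarized isomorphism $\SM(X,2,\SO_X)\cong\SM(X',2,\SO_{X'})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall an argument of Horrocks. Let $E$ be a bundle on a hypersurface $X$, let $Y$ be a hyperplane section of dimension at least $2$, and suppose that $E|_Y\cong E_0|_Y$ with $E_0$ split. The groups $H^1(X,E_0^\vee\otimes E(j))$ vanish for $j\ll0$. They then vanish for all $j$, because $H^1(Y,\SO(j))=0$. So the isomorphism lifts to a map $E_0\to E$, whose determinant is a nonzero constant. Hence $E$ splits. In particular, bundles of rank $r$ split on $\PP^{m+1}$.

(1) Let $Y$ be the projective cone over the Segre variety $\PP^m\times\PP^{m+1}$, with vertex $y$, and let $U=Y\setminus\{y\}$. Let $X$ and $X'$ be its two small resolutions. They are projective bundles over their exceptional loci $Z=\PP^m$ and $Z'=\PP^{m+1}$, whose normal bundles are sums of copies of $\SO(-1)$. Their topological Euler characteristics differ by one.

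Let $S$ be a scheme of finite type, $\SE$ a bundle of rank $r$ on $X\times S$, and $s\in S$ a closed point. There is a sum $E_0$ of line bundles on $X$ with $E_0|_Z\cong\SE|_{Z\times s}$. If $I$ is the ideal of $Z\times s$, then each $I^j/I^{j+1}$ is a split bundle on $Z$. Split bundles on $Z$ have no $H^1$, so the isomorphism lifts successively to all infinitesimal neighborhoods. By the theorem on formal functions and properness, $\SE\cong E_0$ over a neighborhood of $(y,s)$ in $Y\times S$. Line bundles on $U$ extend to $X'$. Hence the direct image of $\SE|_{U\times S}$ on $X'\times S$ is locally free.

The same holds with $X$ and $X'$ interchanged. Restriction of vector bundles to $U\times S$ is fully faithful, since $Z$ and $Z'$ have codimension at least $2$ in smooth varieties. So restriction identifies the two stacks on schemes of finite type. As both are locally of finite presentation, they are isomorphic.

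(2) Every bundle of rank $2$ on $Y=\{x_0x_1x_2=0\}\subset\PP^{m+1}$ splits. To see this, add the three components one at a time. At each step two splittings differ, on a hypersurface of the new component $\PP^m$, by an automorphism of a split bundle. This is a matrix of forms with constant determinant, so it extends to $\PP^m$, and the splittings can be glued.

Consider the cubics
$$x_0x_1x_2+\sum_{i=1}^Ny_i\,Q_i(x_0,\dots,x_{m+1},y_1,\dots,y_N)=0,$$
where the $Q_i$ are quadrics. For $N\ge m+2$ a general one is smooth. This follows from Bertini's theorem outside $Y$, and holds along $Y$ because the $Q_i$ have no common zero there. The dimension of this family grows like $N^3/6$, while isomorphisms between its smooth members are linear. So for large $N$ it has non-isomorphic smooth members.

Each such cubic $X$ has $Y$ as a linear section, so all bundles of rank $2$ on $X$ split. They are infinitesimally rigid, and therefore
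$$\SM(X,2,\SO_X)=B\mathrm{SL}_2\ \sqcup\ \coprod_{j\ge1}B\big(\GG_m\ltimes H^0(X,\SO(2j))\big),$$
where $\GG_m$ acts with weight $2$. This stack, and the weights \eqref{eq:weight} for $H=\SO(1)$, depend only on $m$ and $N$.
\end{proof}

Under its hypothesis, part (1) also shows that Proposition \ref{prop:mds} cannot give an isomorphism for all Mori dream spaces, and part (2) shows that $r\ge3$ is needed in Theorem \ref{thm:B}(2).

\begin{thebibliography}{BCHM}

\bibitem[ABG]{ABG} D. Alfaya, I. Biswas and T. L. G\'omez, Isomorphisms between moduli stacks of vector bundles with fixed determinant, arXiv:2511.20473.

\bibitem[ABGM]{ABGM} D. Alfaya, I. Biswas, T. L. G\'omez and S. Mukhopadhyay, Torelli theorem for moduli stacks of vector bundles and principal $G$-bundles, arXiv:2310.07666.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010), 405--468.

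\bibitem[BGM]{BGM} I. Biswas, T. L. G\'omez and V. Mu\~noz, Automorphisms of moduli spaces of vector bundles over a curve, Expo. Math. 31 (2013), 73--86.

\bibitem[GGL1]{GGL1} S. Ghosh, T. Gong and M. Lieblich, Torelli theorem for moduli stacks of vector bundles on tame Deligne Mumford curves, arXiv:2609.29011.

\bibitem[GGL2]{GGL2} S. Ghosh, T. Gong and M. Lieblich, Torelli theorem for the moduli spaces of twisted vector bundles on smooth projective curves, arXiv:2610.25500.

\bibitem[HL]{HL} D. Halpern-Leistner, On the structure of instability in moduli theory, arXiv:1411.0627.

\bibitem[Ha]{Ha74} R. Hartshorne, Varieties of small codimension in projective space, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem[He]{He} J. Heinloth, Hilbert--Mumford stability on algebraic stacks and applications to $G$-bundles on curves, \'Epijournal G\'eom. Alg\'ebrique 1 (2017), Art. 11.

\bibitem[Kl]{Kl} S. Kleiman, The Picard scheme, in \emph{Fundamental algebraic geometry}, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 235--321.

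\bibitem[KP]{KP} A. Kouvidakis and T. Pantev, The automorphism group of the moduli space of semistable vector bundles, Math. Ann. 302 (1995), 225--268.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mu]{Mu} D. Mumford, Varieties defined by quadratic equations, in \emph{Questions on algebraic varieties}, Cremonese, Rome, 1970, 29--100.

\bibitem[MN]{MN} D. Mumford and P. Newstead, Periods of a moduli space of bundles on curves, Amer. J. Math. 90 (1968), 1200--1208.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, Deformations of the moduli space of vector bundles over an algebraic curve, Ann. of Math. 101 (1975), 391--417.

\bibitem[SGA3]{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[Ty]{Ty} A. N. Tyurin, Analogues of Torelli's theorem for multidimensional vector bundles over an arbitrary algebraic curve, Izv. Akad. Nauk SSSR Ser. Mat. 34 (1970), 338--365.

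\end{thebibliography}

\end{document}
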